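# The Linear Capacity of Index Coding with Symmetric Neighboring Interference via a Transformation Between Rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies index coding with symmetric neighboring interference, introduced by Maleki, Cadambe and Jafar. There are $K$ users on a ring, and each knows all messages except its own, the $U$ before it and the $D\ge U$ after it. For finite $K$, the capacity has been known only for special parameters. We use a transformation that, like the approach of Cheng et al. for multiaccess caching, spreads a small scheme over a ring and repeats it under all cyclic shifts, and we obtain the small schemes from plane algebraic curves. The resulting codes attain the linear capacity for every $(K,U,D)$. This capacity is given by the largest multiplicity-to-degree ratio of an explicit class of bivariate polynomials. The transformation also leads to converse bounds for nonlinear codes. These give the capacity in closed form whenever $U=D$, whenever $K(D-U)\ge(D+1)^2$, and in further regimes indexed by rational numbers. For the remaining parameters, the capacity is determined within a factor of $4/3$.

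## I. Introduction

In index coding [1], [2], a server broadcasts to users that already hold some of the messages. The goal is to minimize the length of the broadcast, normalized by the message size. We call this quantity the *load*; the reciprocal of the optimal load is the capacity. Index coding describes the delivery phase of coded caching and, for linear schemes, topological interference management [3]. Its capacity is known for few infinite families of instances [4].

### A. Symmetric neighboring interference

Maleki, Cadambe and Jafar [5] studied two basic families on a ring of $K$ users.

- If each user knows its neighbors' messages, they found the capacity for every $K$.
- If each user knows everything except its own and its neighbors' messages, they found the capacity $1/(D+1)$ only for $K\to\infty$.

The second family is called symmetric neighboring interference (SNI). Equivalently, each user knows $L$ consecutive messages at a fixed offset from the one it wants. Instances of this form arise in multiaccess caching [6]. For finite $K$, the case $U=D=1$ was solved in [4], and the case $U=\gcd(K,D+1)-1$ in [7]. Codes for general parameters were given in [8], [9]. These works leave both the capacity and the linear capacity open.

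### B. Contribution and paper organization

As in the work of Cheng, Wan, Liang, Zhang and Caire [10], a scheme for a ring of inconvenient size can be obtained by spreading out a scheme for fewer users and running all cyclic shifts. For SNI, this shows that the normalized load depends only on an interval $J\subset(0,1)$ and is monotone in $J$. We use this fact both to transport codes and to move converse proofs to convenient rings. Our results are as follows.

- We characterize the optimal linear load for all parameters and every field characteristic.
- We prove converse bounds for arbitrary codes, and obtain the optimal load in closed form in a large part of the parameter space.
- We show that linear codes are always optimal within a factor of $4/3$.

The characterization of the linear load is a computable supremum, not a closed form. We do not decide whether nonlinear codes help outside the closed-form regimes.

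Several tools are borrowed. The rounding map in our transformation is familiar from circular colorings [11]. The passage from a curve to a matrix polynomial is the spectral curve construction of [12], [13]. One converse uses the copying technique of Zhang and Yeung [14]. The intersection theory in Appendix A is standard for weighted projective planes [15].

Section II gives the model and earlier results, and Section III states ours. Section IV proves the characterization of the linear load. Section V proves the converse bounds, and Section VI concludes. The remaining proofs are in the Appendices.

**Notations.**

- $[u:v]=\{u,\dots,v\}$ and $x^+=\max\{x,0\}$. User indices are taken modulo $K$.
- $X_{\mathcal S}=(X_k:k\in\mathcal S)$.
- $\overline{\mathbb F}_p$ is the algebraic closure of $\mathbb F_p$.
- A *fraction* $s/r$ always has $r\ge1$, $s\in[0:r]$ and $\gcd(r,s)=1$.

## II. System Model and Related Works

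### A. The index coding model

Let $0\le U\le D$ and $U+D\le K-2$. Put
$$a=U+1,\qquad b=D+1,\qquad \delta=K-a-b .$$
The server holds independent messages $W_k$, $k\in\mathbb Z_K$, uniform on a finite alphabet $\mathcal A$. User $k$ wants $W_k$ and knows the $L=\delta+1$ messages $W_{k+j}$, $j\in[b:K-a]$.

The server broadcasts a function $Y\in\mathcal Y$ of the messages, and every user must decode without error. The load is $R=\log|\mathcal Y|/\log|\mathcal A|$. Let $R^\star$ be the infimum of $R$ over all codes. For a prime $p$, let $R_p$ be the infimum over linear codes with $\mathcal A=\mathbb F^N$, where $N$ is arbitrary and $\mathbb F$ is any finite field of characteristic $p$.

We describe the side information by the interval
$$J=[x_0,x_1]=\Big[\frac bK,\,1-\frac aK\Big],\qquad \omega=x_1-x_0=\frac{\delta}{K},$$
and speak of the $(K,J)$ system. This makes sense for every closed interval $J\subset(0,1)$ with $Kx_0,Kx_1\in\mathbb Z$. The assumption $a\le b$ loses nothing, since reversing the ring exchanges $a$ and $b$.

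### B. Known results

**Lemma 1** ([4], [5], [7]). *We always have $R^\star\ge b$, with equality if $a=\gcd(K,b)$. If $a=b=2$, then $R^\star=K/\lfloor K/2\rfloor$.*

The next lemma restates the gcd condition of [8, Theorem 1].

**Lemma 2** ([8]). *The load $Ks/r$ is achievable by linear codes for every fraction $s/r\ge b/K$ with $r\le K/a$.*

The transformation in [10] starts from a shared-link caching scheme for $K-t(L-1)$ users in which each packet is cached $t$ times. It inserts $L-1$ positions at each of these $t$ places and keeps the multicast messages. It then balances the users by running $K$ shifted rounds. Our transformation also runs $K$ shifted rounds, but inserts the new positions evenly around the ring.

## III. Main Results

### A. Main results and performance analysis

For a nonzero $P\in\overline{\mathbb F}_p[z,w]$, let $d(P)$ be its degree in $z$ and let $m(P)$ be its order of vanishing at $(1,1)$.

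**Definition 1.** A nonconstant polynomial $P$ is *$J$-admissible* if it satisfies the following conditions.

- C1. Its constant term is nonzero.
- C2. Each of its monomials $z^qw^i$ satisfies $qx_0\le i\le qx_1$.

Let $\mu_p(J)=\sup m(P)/d(P)$, taken over all $J$-admissible $P$.

**Theorem 1.** *For every $(K,U,D)$ and every prime $p$,*
$$R_p=K\big(1-\mu_p(J)\big).$$

The next theorem evaluates the supremum in terms of at most one polynomial. A *curve* is an irreducible $Q\in\overline{\mathbb F}_p[z,w]$ with $Q(1,1)=0$, taken up to a scalar. Define
$$V(Q)=\max(\omega q)+\max(i-x_1q)+\max(x_0q-i),\qquad t(Q)=\frac{V(Q)}{m(Q)},\tag{1}$$
where each maximum runs over the monomials $z^qw^i$ of $Q$.

**Theorem 2.** *Let $\omega>0$.*

1. *If a curve $Q$ has $t(Q)\le\sqrt\omega$ and is not admissible, then $\mu_p(J)=t(Q)$.*
2. *If a curve $Q$ has $t(Q)\le\sqrt\omega$ and is admissible, then $\mu_p(J)=\omega/t(Q)$.*
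3. *If no curve has $t(Q)\le\sqrt\omega$, then $\mu_p(J)=\sqrt\omega$.*

*Moreover, given $p$ and $J$, the number $\mu_p(J)$ can be computed to any prescribed accuracy.*

We now turn to arbitrary codes. For a fraction $s/r$, put
$$\ell(r,s)=\max\big\{|rb-sK|,\ |r(K-a)-sK|,\ r\delta\big\},$$
and let $n=\lfloor K/b\rfloor+1$.

**Theorem 3.** *The following bounds hold.*

1. *If $s/r\notin J$, then $R^\star\ge K-\ell(r,s)$.*
2. *If $s/r\in J$, then $R^\star\ge K-\max\{K/r,\ r\delta\}$.*
3. *$R^\star\ge\min\{K,na\}/(n-1)$.*

**Theorem 4.** *In each of the following cases, $R^\star=R_p$ for every prime $p$.*

1. *If some fraction has $\ell(r,s)^2\le K\delta$, then*
$$R^\star=\begin{cases}K-K/r,& s/r\in J,\\ K-\ell(r,s),& s/r\notin J.\end{cases}$$
2. *If $na\ge K$, then $R^\star=K/(n-1)$.*
3. *If $na<K$ and $\big(K-\frac{na}{n-1}\big)^2\le K\delta$, then $R^\star=\frac{na}{n-1}$.*

Taking $s/r=1/1$ in case 1, and $a=b$ in case 2, gives the following.

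**Corollary 1.** *If $K(D-U)\ge(D+1)^2$, then $R^\star=D+1$. If $U=D$, then $R^\star=K/\lfloor K/(D+1)\rfloor$ for every $K$.*

**Theorem 5.** *For every $(K,U,D)$ and every prime $p$,*
$$R_p\le\tfrac43R^\star\qquad\text{and}\qquad K-R_p\ge\tfrac34(K-R^\star).$$

We compare these results with the earlier ones.

- **Comparison to Lemma 1.** Corollary 1 extends the result of [4] from $U=D=1$ to all $U=D$. It also shows that the limiting load of [5] is attained at finite $K$ without any divisibility condition. Furthermore, suppose that $L\to\infty$ and $L/K\to0$. Appendix C shows that case 1 of Theorem 4 alone covers a proportion of at least
$$9/\pi^2-o(1)\approx 91\%\tag{2}$$
of the possible offsets of the $L$ known messages.
- **Comparison to Lemma 2.** Neither the bound $D+1$ nor the load in Lemma 2 is tight in general, as the following values show.

| $(K,U,D)$ | $D+1$ | Lemma 2 | $R^\star$ | Case of Theorem 4 |
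|---|---|---|---|---|
| $(13,1,4)$ | 5 | $26/5$ | 5 | 1, with $s/r=1/1$ |
| $(71,8,10)$ | 11 | $71/6$ | 11 | 1, with $s/r=1/1$ |
| $(71,9,10)$ | 11 | $71/6$ | $70/6$ | 3 |
| $(71,10,10)$ | 11 | $71/6$ | $71/6$ | 2 |
| $(100,43,51)$ | 52 | 100 | 88 | 1, with $s/r=1/2$ |
| $(100,37,58)$ | 59 | 100 | 80 | 1, with $s/r=3/5$ |

**Remark 1.** The number $\inf_Qt(Q)$ is the Seshadri constant, at a general point, of the toric surface used in Appendix A. The proof of Theorem 2 shows that it equals $\min\{\mu_p,\omega/\mu_p\}$. A closed form for $R_p$ valid for all parameters would therefore give one for these constants. We know of no such formula. For weighted projective planes, the question is related to Nagata's conjecture [15].

### B. Sketch of the scheme in Theorem 1

Let $(K,U,D)=(23,5,8)$, so that user $k$ knows $W_{k+9},\dots,W_{k+17}$.

- **Step 1: a polynomial.** In characteristic 2, take
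$$P=\prod_{y^7=w}\big(1+z(y^3+y^4+y^5)\big).$$
It is admissible for $[3/7,5/7]\subset J$, with $d(P)=7$ and $m(P)=4$.
- **Step 2: a base scheme.** Take seven virtual users with binary messages $X_i$, where user $i$ knows $X_{i+3},X_{i+4},X_{i+5}$. It suffices to convey the seven sums $X_i+X_{i+3}+X_{i+4}+X_{i+5}$. The polynomial $1+y^3+y^4+y^5=(1+y)^2(1+y^2+y^3)$ has a greatest common divisor of degree 4 with $y^7-1$. Hence the sums have rank 3, and three transmissions suffice.
- **Step 3: the transformation.** Place the virtual users at positions $0,3,6,9,13,16,19$. Virtual offsets $3,4,5$ become offsets in $[9:17]$, so decoding still works. Split each message into seven packets and run all 23 shifts.

The load is $23\cdot3/7\approx9.86$, against $11.5$ from Lemma 2. Theorem 1 says that optimizing over $P$ reaches the performance of every linear code.

## IV. Proof of Theorem 1

### A. Transformation between rings

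**Proposition 1.** *Let $J'\subseteq J$. If the $(K',J')$ system has a code of load $R'$, then the $(K,J)$ system has a code of load $KR'/K'$. If the first code is linear, so is the second, over the same field.*

*Proof.* Split each message into $K'$ packets $W_{k,i}$, $i\in\mathbb Z_{K'}$. In round $g\in\mathbb Z_K$, run the given code with the role of user $i$ played by user
$$\pi_g(i)=\lfloor iK/K'\rfloor+g,$$
whose message in this round is $W_{\pi_g(i),i}$. Each packet occurs in exactly one round.

Suppose that $j/K'\in J'$. Then $\pi_g(i+j)-\pi_g(i)$ is the floor or the ceiling of $jK/K'\in[Kx_0,Kx_1]$. The endpoints of this interval are integers, so the difference lies in it. Thus $\pi_g(i)$ has all the side information that virtual user $i$ needs. The $K$ rounds have total load $KR'/K'$. ∎

In particular, $R^\star/K$ and $R_p/K$ depend only on $J$, and they do not increase when $J$ is enlarged.

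### B. Generation of a base scheme from a polynomial

Let $P$ be admissible with $m(P)\ge1$. Every factor of $P$ has a nonzero constant term. Newton polygons add under multiplication, so the polygon of each factor lies in that of $P$. Hence all irreducible factors are admissible. Since $m$ and $d$ are additive, we may assume that $P$ is irreducible. Write $m=m(P)$, $d=d(P)$ and
$$P=1+\sum_{q=1}^dz^qP_q(w).$$

By Proposition 1, it suffices to achieve normalized load $1-m/d$ on one ring carrying the smallest interval for which $P$ is admissible. In this subsection, $K,a,b,\delta$ refer to that ring. We use standard facts about function fields [16].

**The function field.** The function field $\mathbb E_0$ of $P=0$ has degree $d$ over $\overline{\mathbb F}_p(w)$. Adjoin an element $y$ with $y^K=w$, and put
$$\mathbb E=\mathbb E_0(y),\qquad e=[\mathbb E:\mathbb E_0],\qquad N=[\mathbb E:\overline{\mathbb F}_p(y)].$$
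Then $NK=ed$. Let $Z$ be the pole divisor of $y$, which has degree $N$.

Put $\zeta=1/z$ and $\eta=\zeta y^{-b}$. Then
$$\eta^d+\sum_{q=1}^d\eta^{d-q}\,y^{-qb}P_q(y^K)=0 .$$
By C2, $y^{-qb}P_q(y^K)$ is a polynomial in $y$ of degree at most $q\delta$. So $\eta$ is integral over $\overline{\mathbb F}_p[y]$, and $\eta y^{-\delta}$ is integral over $\overline{\mathbb F}_p[1/y]$. Writing $\mathcal L(\cdot)$ for Riemann–Roch spaces, we obtain
$$\eta\in\mathcal L(\delta Z).\tag{3}$$

**A basis.** Choose a nonspecial divisor $G$ with $\mathcal L(G)=0$. Such a divisor is obtained from any nonspecial divisor by repeatedly subtracting a place that is not a base point. By Riemann–Roch, $\dim\mathcal L(G+uZ)=uN$ for all $u\ge0$. Let $\mathbf f=(f_1,\dots,f_N)^{\mathsf T}$ be a basis of $\mathcal L(G+Z)$.

The functions $y^if_l$ with $i\ge0$ are linearly independent. Indeed, suppose that $\sum_{i=0}^uy^i\varphi_i=0$ with $\varphi_i\in\mathcal L(G+Z)$. The identity $\varphi_u=-\sum_{i<u}y^{i-u}\varphi_i$ shows that $\operatorname{div}\varphi_u\ge-G$ at the poles of $y$. The same inequality holds at all other places. Hence $\varphi_u\in\mathcal L(G)=0$, and the claim follows by induction.

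Counting dimensions, the $y^if_l$ with $i\in[0:u]$ form a basis of $\mathcal L(G+(u+1)Z)$. By (3), there are therefore $N\times N$ matrices $\mathbf T_j$ with
$$\zeta\mathbf f=\sum_{j=b}^{K-a}\mathbf T_j\,y^j\mathbf f .\tag{4}$$
Their entries lie in some finite field $\mathbb F$.

**The code.** Let $W_k\in\mathbb F^N$. The server sends a basis of the $KN$ linear forms
$$W_k-\sum_{j=b}^{K-a}\mathbf T_jW_{k+j},\qquad k\in\mathbb Z_K.\tag{5}$$
Each user can then decode. It remains to find the rank of (5).

Let $\mathcal O$ be the integral closure of $\overline{\mathbb F}_p[y]$ in $\mathbb E$. The module $\mathcal M=\bigcup_u\mathcal L(G+uZ)$ is a fractional ideal of the Dedekind domain $\mathcal O$. It is free over $\overline{\mathbb F}_p[y]$ with basis $\mathbf f$. By (4), the matrix of (5) represents multiplication by $1-\zeta$ on $\mathcal M/(y^K-1)\mathcal M$. Its corank is
$$\dim\frac{\mathcal M}{(w-1,\zeta-1)\mathcal M}=\sum_v\min\{v(w-1),v(z-1)\},$$
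where $v$ runs over the places of $\mathbb E$ with $z=w=1$.

The ramification indices over each place of $\mathbb E_0$ sum to $e$. So this sum is $e$ times the corresponding sum over $\mathbb E_0$. The latter is the local intersection number of $P=0$ with a general line through $(1,1)$, which is $m$ [17]. The rank is thus $KN-em=KN(1-m/d)$, and the load is $K(1-m/d)$.

Together with Proposition 1, this proves $R_p\le K(1-\mu_p(J))$ for the original system.

### C. Generation of a polynomial from a linear code

Consider a linear code of load $R<K$ with $W_k\in\mathbb F^N$. The decoders may be taken linear. Hence there are matrices $\mathbf T_{k,j}$ such that every $W_k-\sum_{j=b}^{K-a}\mathbf T_{k,j}W_{k+j}$ is a linear function of $Y$.

For $k\in[0:K-1]$ and $j\in[b:K-a]$, put the block $\mathbf T_{k,j}w^{\lfloor(k+j)/K\rfloor}$ in position $(k,k+j)$ of a $KN\times KN$ matrix $\mathbf T(w)$. All other blocks are zero. Let
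$$P(z,w)=\det\big(\mathbf I-z\mathbf T(w)\big).$$
Its constant term is 1, and $d(P)\le KN$.

A monomial $z^qw^i$ in the expansion comes from disjoint cycles with $q$ steps in total. Each step has length in $[b:K-a]$, and the lengths sum to $iK$. So C2 holds.

Finally, $\mathbf I-\mathbf T(1)$ has rank at most $RN$. After constant row operations, at least $(K-R)N$ rows of $\mathbf I-z\mathbf T(w)$ vanish at $(1,1)$. Hence $m(P)\ge(K-R)N$, which gives $\mu_p(J)\ge1-R/K$. This proves Theorem 1. ∎

## V. Converse Bounds: Proof of Theorem 3

Fix a code of load $R$, and measure entropy in units of $\log|\mathcal A|$. Let $X=(X_k)$ be uniform on a largest fiber of the encoder. Then $H(X)\ge K-R$, and each $X_k$ is a function of the $X_{k+j}$ with $j\in[b:K-a]$.

### A. A fraction outside $J$

This part is an instance of the acyclic bound of [2]. Put $\ell=\ell(r,s)$; we may assume that $\ell<K$. After changing the signs of $r$ and $s$ if necessary, we have $0<rj-sK\le\ell$ for all $j\in[b:K-a]$.

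Let $\theta(k)\in[0:K-1]$ be the residue of $rk$ modulo $K$. If $\theta(k)<K-\ell$, then $\theta(k+j)>\theta(k)$ for all these $j$. By downward induction on $\theta$, the coordinates with $\theta(k)\ge K-\ell$ determine $X$. There are exactly $\ell$ such coordinates, because $\gcd(r,K)$ divides $\ell$. Hence $K-R\le\ell$.

### B. A fraction inside $J$

By Proposition 1 we may replace $K$ by $rK$, keeping $J$. So assume that $K=rT$. Put
$$c=sT,\qquad \alpha=c-b,\qquad\alpha'=K-a-c,\qquad M=\max\{T,r\delta\}.$$
Then $\alpha,\alpha'\ge0$ and $\alpha+\alpha'=\delta$. We must show that $H(X)\le M$.

Define an array $\Xi_{i,u}=X_{ic+u}$ for $(i,u)\in\mathbb Z_r\times\mathbb Z$. It has two properties.

- (A1) $\Xi_{i,u}$ is a function of the entries of row $i+1$ in columns $[u-\alpha:u+\alpha']$.
- (A2) $\Xi_{i,u+T}=\Xi_{i+j,u}$, where $js\equiv1\pmod r$.

Consider
$$\Gamma=\{(-i,u):\ i\in[0:r-1],\ i\alpha\le u\le M-1-i\alpha'\},$$
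$$I=[(r-1)\alpha:\ M-1-(r-1)\alpha'].$$
The interval $I$ is nonempty and $|I|=M-(r-1)\delta\ge\delta$. Split $\Gamma$ into the strip $B=\mathbb Z_r\times I$, the part $A$ to its left, and the part $C$ to its right.

**Step 1.** We claim that
$$H(\Xi_A,\Xi_B)+H(\Xi_C\mid\Xi_B)\le M.\tag{6}$$
Form a random array on $\Gamma$ with the same marginals on $A\cup B$ and on $B\cup C$, but with the parts $A$ and $C$ conditionally independent given $B$. Its entropy is the left side of (6).

Each relation (A1) involves only $\delta+1$ consecutive columns, so it cannot meet both $A$ and $C$. Hence every such relation inside $\Gamma$ holds in the new array. Applying them to rows $-1,\dots,-(r-1)$ in turn shows that the $M$ entries of row 0 determine the array. This proves (6).

**Step 2.** Let $C'=C-(j,0)$. We claim that
$$H(X)\le H(\Xi_A,\Xi_B)+H(\Xi_{C'}\mid\Xi_B).\tag{7}$$
Suppose that the entries on $A\cup B\cup C'$ are known. By (A2), all rows are known on $I$ and on $I+T$.

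Row $-j$ is known on $[\min I:M-1]$. Row 0 is known on $[0:\max I]$, so by (A2) row $-j$ is also known on $[T:T+\max I]$. As $M\ge T$, row $-j$ is known on the whole interval
$$\hat I=[\min I:\ T+\max I].$$

If $u\in\hat I\setminus(I\cup(I+T))$, then $[u-\alpha:u+\alpha']\subseteq\hat I$, because $|I|\ge\delta$. So by (A1), whenever a row is known on $\hat I$, the preceding row is too. Thus all rows are known on $\hat I$. Since $|\hat I|\ge T$ and $\gcd(r,s)=1$, these entries include every $X_k$. This proves (7).

**Step 3.** Average (6)–(7) over the $K$ cyclic shifts of $X$, to which they apply equally. A shift by a multiple of $c$ permutes the rows cyclically and preserves $B$. Hence the two conditional entropies have the same average, and $H(X)\le M$.

### C. The third bound

We first treat a system with $K=nb-1$ and $a<b$, and prove that $(n-1)R\ge na$.

Let $f(\mathcal S)$ be the average of $H(Y\mid W_{\mathbb Z_K\setminus\mathcal S'})$ over the cyclic shifts $\mathcal S'$ of $\mathcal S$. The function $f$ is shift-invariant and monotone. It is submodular because the messages are independent. Also $f(\emptyset)=0$, $f(\{k\})\le1$ and $\rho:=f(\mathbb Z_K)\le R$.

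Write $f(k\mid\mathcal S)=f(\mathcal S\cup\{k\})-f(\mathcal S)$. Decodability gives
$$f(k\mid\mathcal S)=1\qquad\text{if }\mathcal S\subseteq[k-a+1:k+b-1]\setminus\{k\}.\tag{8}$$

Let $g(v)=f(0\mid[-v:-1])$. The values $g(0),\dots,g(K-1)$ sum to $\rho$. By (8), any $b$ consecutive indices have $f$-value $b$. Therefore
$$\sum_{u=0}^{a-1}g(b+u)\le\rho-b.\tag{9}$$

Put $\nu=b-a$ and fix $u\in[0:a-1]$. For each $k\in[-b+1:-u-\nu-1]$, the interval $[-b-u:0]$ lies in $[k-a+1:k+b-1]$. By (8), we may delete these $k$ from both sets in the definition of $g(b+u)$. This gives
$$g(b+u)=f\big(0\ \big|\ [-b-u:-b]\cup[-u-\nu:-1]\big).\tag{10}$$

Since $nb\equiv1\pmod K$, the multiples of $b$ exhaust $\mathbb Z_K$. The chain rule in this order yields
$$\rho=\sum_{j=0}^{K-1}f\big(0\mid\{-b,-2b,\dots,-jb\}\big).$$
Each of the first $n\nu$ terms is at most 1.

For $j\ge n\nu$, put $u=\lfloor j/n\rfloor-\nu\in[0:a-1]$. We have $-v\equiv-nvb$ and $-b-v\equiv-(nv+1)b$. So the $j$-th conditioning set contains the one in (10), and the $j$-th term is at most $g(b+u)$. Each $u$ occurs at most $n$ times. By (9),
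$$\rho\le n(b-a)+n(\rho-b),$$
that is, $(n-1)\rho\ge na$.

Now take a general system, with $n=\lfloor K/b\rfloor+1$. For large $b'$, set
$$K'=nb'-1,\qquad a'=\big\lfloor K'\min\{a/K,\,1/n\}\big\rfloor .$$
Then $1\le a'<b'$. Since $b/K>1/n$, we also have $J\subseteq[b'/K',1-a'/K']$. Proposition 1 and the special case give
$$\frac{R^\star}{K}\ge\frac{na'}{(n-1)K'}.$$
Letting $b'\to\infty$ completes the proof of Theorem 3. ∎

## VI. Conclusion

We combined a transformation between rings with base schemes built from algebraic curves. This characterizes the linear capacity of index coding with symmetric neighboring interference for all parameters. New converse bounds give the capacity over all codes in the regimes of Theorem 4, and within a factor of $4/3$ elsewhere. It remains open whether $R^\star=\inf_pR_p$ always holds.

## Appendix A: Proof of Theorem 2

Let $\Delta$ be the triangle with vertices $(0,0)$, $(1,x_0)$ and $(1,x_1)$. Let $S$ be its projective toric surface over $\overline{\mathbb F}_p$, with the corresponding ample $\mathbb Q$-divisor $H$. We use the following standard facts [18].

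- $S$ is $\mathbb Q$-factorial, and $H^2=2\operatorname{area}(\Delta)=\omega$.
- If $K$ divides $d$, the sections of $dH$ are the polynomials supported in $d\Delta$.
- Such a section is nonzero at the torus-fixed point of the vertex $(0,0)$ exactly when its constant term is nonzero.

By (1), the three lines that support the Newton polygon of $Q$ in the outer normal directions of $\Delta$ bound a translate of $(V(Q)/\omega)\Delta$. So the closure in $S$ of a curve $Q=0$ is numerically equivalent to $(V(Q)/\omega)H$.

Distinct curves $Q,Q'$ have local intersection number at least $m(Q)m(Q')$ at $(1,1)$. Hence
$$t(Q)\,t(Q')\ge\omega.\tag{11}$$
If a curve $P$ is admissible, then (1) gives $V(P)=\omega d(P)$, so
$$\frac{m(P)}{d(P)}=\frac{\omega}{t(P)}.\tag{12}$$

We next show that
$$\mu_p(J)\ge\min\Big\{\sqrt\omega,\ \inf_Qt(Q)\Big\}.\tag{13}$$
Let $\tau>0$ be a rational number below the right side. Blow up $S$ at $(1,1)$, with exceptional curve $E$, and keep the name $H$ for the pullback. We have $(H-\tau E)^2=\omega-\tau^2>0$. The intersection number of $H-\tau E$ is

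- $\tau>0$ with $E$;
- $V(Q)-\tau m(Q)>0$ with the strict transform of a curve $Q$;
- positive with every other irreducible curve, because $H$ is ample on $S$.

By the Nakai–Moishezon criterion [19], a $\mathbb Q$-Cartier divisor on a projective surface with these positivity properties is ample. So $d(H-\tau E)$ has no base points for a suitable $d$. A section that is nonzero at the fixed point of $(0,0)$ is an admissible polynomial with degree at most $d$ in $z$ and multiplicity at least $\tau d$. This proves (13).

As in Section IV-B, the supremum $\mu_p(J)$ may be taken over admissible curves.

Suppose that $t(Q)\le\sqrt\omega$. By (11), $Q$ minimizes $t$, so (13) gives $\mu_p(J)\ge t(Q)$. By (11)–(12), every admissible curve $P\ne Q$ has $m(P)/d(P)\le t(Q)$. If $Q$ is itself admissible, its ratio is $\omega/t(Q)\ge t(Q)$. This proves cases 1 and 2. In case 3, (13) gives $\mu_p(J)\ge\sqrt\omega$, and (12) gives the reverse inequality.

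For computability, enumerate all curves $Q$. The admissible ones give lower bounds that converge to $\mu_p(J)$. By (11)–(12), each $Q$ also gives an upper bound: $t(Q)$ if it is not admissible, and $\max\{t(Q),\omega/t(Q)\}$ if it is. In cases 1 and 2, one of these upper bounds is tight. In case 3, they converge to $\sqrt\omega$ along admissible curves with $m/d\to\sqrt\omega$. ∎

## Appendix B: Proof of Theorem 4

Theorem 3 supplies the converse in every case. For a fraction in $J$, note that $\ell(r,s)=r\delta$, so the hypothesis gives $r\delta\le K/r$. We now prove achievability.

**Case 1.** The binomial $Q=1-z^rw^s$ is irreducible, with $m(Q)=1$. By (1), $t(Q)=\ell(r,s)/K$. If $s/r\in J$, then $Q$ is admissible, so $\mu_p(J)\ge1/r$. Otherwise $\ell(r,s)>0$, so $\omega>0$, and Theorem 2 gives $\mu_p(J)=\ell(r,s)/K$. Theorem 1 finishes both subcases.

**Case 2.** Put $h=n-1$. Then $a/K\le b/K\le1/h$. Also $h\ge2$, since $h=1$ would give $a+b>K$. So $[1/h,1-1/h]\subseteq J$. For $h$ users who each know all other messages, sending the sum has load 1. Proposition 1 gives the load $K/h$.

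**Case 3.** Let
$$Q=\frac{(1-zw)^n-w(1-z)^n}{1-w}=1-\sum_{q=2}^n\binom nq(-z)^q\,(w+\dots+w^{q-1}).$$
Put $u=1-z$ and $v=1-w$. The lowest-order form of the numerator is $(u+v)^n-u^n\ne0$, so $m(Q)=n-1$.

The Newton polygon of $Q$ has vertices $(0,0)$, $(n,1)$ and $(n,n-1)$. It is a triangle or a segment with a primitive edge. It is therefore not a nontrivial Minkowski sum of lattice polygons, and $Q$ is irreducible.

Since $x_0>1/n$, the curve $Q$ is not admissible. Since $na<K$, equation (1) gives
$$V(Q)=n\omega+0+(nx_0-1)=n-1-\frac{na}{K}.$$
Thus $t(Q)=1-\frac{na}{(n-1)K}>0$, and the hypothesis says that $t(Q)\le\sqrt\omega$. Theorems 1 and 2 give $R_p=na/(n-1)$. ∎

## Appendix C: Proofs of Theorem 5 and of (2)

### A. The second inequality in Theorem 5

Let $\ell$ be the minimum of $\ell(r,s)$ over all fractions. If $\ell^2\le K\delta$, which includes the case $\delta=0$, then Theorem 4 applies. So assume that $\ell^2>K\delta>0$.

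The map $(r,s)\mapsto(rb-sK,\ r(K-a)-sK)$ has determinant $K\delta$. The hexagon $\max\{|u|,|v|,|u-v|\}\le\lambda$ has area $3\lambda^2$. By Minkowski's convex body theorem, some primitive integer pair satisfies $\ell(r,s)^2\le\frac43K\delta$. A primitive pair that is not a fraction up to sign has $\ell(r,s)\ge K>\ell(1,1)$. Hence
$$\ell^2\le\tfrac43K\delta.\tag{14}$$

Theorem 3 gives $K-R^\star\le\ell$. Indeed, if the minimizing fraction lies in $J$, then $\ell=r\delta>K/r$.

The minimizing binomial has $t=\ell/K>\sqrt\omega$. By (11), every other curve has $t\ge\delta/\ell$, and $\delta/\ell<\sqrt\omega$. Now (13)–(14) give
$$K-R_p\ge\frac{K\delta}{\ell}\ge\frac34\,\ell\ge\frac34\,(K-R^\star).$$

### B. The first inequality in Theorem 5

If $b>K/2$, then $R^\star>K/2$, and the second inequality gives $R_p\le\frac54R^\star$.

Otherwise put $h=\lfloor K/b\rfloor\ge2$ and $x=a/K$. The scheme in case 2 of Appendix B and Theorem 3 give
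$$R_p\le\frac Kh,\qquad R^\star\ge\frac Kh\min\{1,(h+1)x\}.$$
If $x\ge(h-1)/h^2$, then $R_p/R^\star\le h^2/(h^2-1)\le4/3$.

If $x<(h-1)/h^2$, write $x=\gamma(1-\gamma)$ with $0<\gamma<1/h$. When $b/K\ge\gamma$, we have $K(b-a)\ge b^2$, and Theorem 4 gives $R_p=R^\star$.

When $b/K<\gamma$, apply case 1 of Theorem 4, with the fraction $1/1$, to the intervals $[\gamma',1-x]\subseteq J$ with rational $\gamma'\downarrow\gamma$. Proposition 1 then gives $R_p\le K\gamma$. On the other hand,
$$R^\star\ge\frac{h+1}{h}K\gamma(1-\gamma)\ge\frac{h^2-1}{h^2}K\gamma\ge\frac34K\gamma .$$
This proves Theorem 5. ∎

### C. Proof of (2)

Fix $K$ and $\delta$, and let $b$ range over $[1:K-\delta-1]$. Case 1 of Theorem 4 is invariant under reversing the ring, so it applies throughout this range.

Put $\lambda=\sqrt{K\delta}$ and $r_0=\sqrt{K/\delta}$. For a fraction with $2\le r<r_0$, the condition $\ell(r,s)<\lambda$ holds exactly when
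$$\frac{sK-\lambda}{r}<b<\frac{sK+\lambda}{r}-\delta .$$
This interval lies in $(0,K-\delta)$. By (11), no $b$ satisfies the condition for two different fractions.

With $\varphi$ denoting Euler's function, the number of values of $b$ covered is therefore at least
$$\sum_{2\le r<r_0}\varphi(r)\Big(\frac{2\lambda}{r}-\delta-1\Big)=\Big(\frac{12}{\pi^2}-\frac3{\pi^2}+o(1)\Big)K .$$
Here we used $\sum_{r<r_0}\varphi(r)/r\sim6r_0/\pi^2$ and $\sum_{r<r_0}\varphi(r)\sim3r_0^2/\pi^2$. ∎
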